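# Variational posteriors in nonlinear inverse problems: a short proof without tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zu, Jia and Meng proved contraction rates for variational approximations of Gaussian-prior posteriors in nonlinear inverse problems. We give a short proof of their main theorem, for both their fixed prior and their truncated wavelet prior. It has two ingredients. The first is a general inequality, proved by the triangle inequality. It bounds the risk of a draw from an approximate posterior in terms of the prior mass near the truth and the prior mass near the draw. The second is an exact Gaussian integral, which controls both masses. The proof uses no tests, covering numbers, small-ball theorems, Gaussian isoperimetry or correlation inequality. It also weakens the hypotheses.

## 1. The theorem and its background

### Setting

Let $\mathcal Z\subset\mathbb R^d$ be a bounded smooth domain, and let $\mathcal R\subset L^2(\mathcal Z)$ be a separable normed linear space. Let $(\mathcal X,\lambda)$ be a probability space and $V$ a finite-dimensional Euclidean space. Given a forward map $\mathcal G:\mathcal R\to L^2_\lambda(\mathcal X,V)$, let $P_\theta$ be the law of $(Y,X)$, where $X\sim\lambda$ and $Y\mid X\sim N(\mathcal G(\theta)(X),I_V)$.

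The data $D=(D_1,\dots,D_N)$ are i.i.d. from $P_0:=P_{\theta_0}$. As in [1], $\|\cdot\|_{\mathcal R}$ and $(\theta,x)\mapsto\mathcal G(\theta)(x)$ are understood to be measurable. Constants, including those in $\lesssim$, never depend on $N$.

Fix $\alpha,\kappa,l,p,q\ge0$. Give the Sobolev spaces Hilbert norms, and write $\|\cdot\|_*$ for the norm of $(H^\kappa(\mathcal Z))^*$. Conditions 3.1 and 3.2 of [1] say that, uniformly in $\theta,\eta\in\mathcal R$,

$$\|\mathcal G(\theta)\|_\infty\lesssim(1+\|\theta\|_{\mathcal R})^p,\tag{A1}$$

$$\|\mathcal G(\theta)-\mathcal G(\eta)\|_{L^2_\lambda}\lesssim(1+\|\theta\|_{\mathcal R}+\|\eta\|_{\mathcal R})^l\,\|\theta-\eta\|_*,\tag{A2}$$

$$F(\|f_\theta-f_{\theta_0}\|_{\mathcal F})\lesssim(1+\|\theta\|_{\mathcal R})^q\,\|\mathcal G(\theta)-\mathcal G(\theta_0)\|_{L^2_\lambda}.\tag{A3}$$

Here $f_\theta$ is the coefficient to be recovered and $F\ge0$ is a given function. Put

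$$s=\frac{\alpha+\kappa}{d},\qquad \varepsilon=N^{-s/(2s+1)},\qquad m=N\varepsilon^2\ge1,$$

so that $N=m^{2s+1}$ and $\varepsilon=m^{-s}$. The prior $\Pi$ is the law of $x/\sqrt m$ for $x\sim\Pi'$. The base prior $\Pi'$ is a centred Gaussian measure on $L^2(\mathcal Z)$, with reproducing kernel Hilbert space $\mathcal H$, of one of two kinds.

**Prior 1 (fixed).** $\Pi'$ does not depend on $N$, $\Pi'(\mathcal R)=1$, and $\mathcal H$ embeds continuously in $H^\alpha(\mathcal Z)$. The truth satisfies $\theta_0\in\mathcal H\cap\mathcal R$.

**Prior 2 (truncated wavelet series).** Here $\mathcal R=H^\alpha(\mathcal Z)$, and $\theta_0\in H^\alpha(\mathcal Z)$ is supported in a compact set $K\subset\mathcal Z$. The measure $\Pi'$ is the law of

$$\chi\sum_{n=-1}^{J}\sum_{r\in R_n}2^{-n\alpha}\xi_{nr}\psi_{nr},\qquad \xi_{nr}\ \text{i.i.d. }N(0,1),\qquad 2^{Jd}\asymp m.$$

The $\psi_{nr}$ are sufficiently regular Daubechies wavelets. The set $R_n$ indexes those of level $n$ whose support meets $K$, so $|R_n|\lesssim 2^{nd}$. The cut-off $\chi\in C_c^\infty(\mathcal Z)$ equals $1$ on $K$.

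Let $Q_D$ be any data-dependent probability measure on the parameter space, that is, a Markov kernel. Write $\mathbb E$ for expectation when $D\sim P_0^N$ and $\theta\mid D\sim Q_D$. With $\mathrm{KL}$ the Kullback–Leibler divergence and $\Pi(\cdot\mid D)$ the posterior, set

$$\Gamma=\mathbb E\,\mathrm{KL}\big(Q_D\,\|\,\Pi(\cdot\mid D)\big).$$

**Theorem 1.** *Assume (A1), (A2) and $\alpha+\kappa\ge\frac d2\max(1,l)$. For either prior,*

$$\mathbb E\,\|\mathcal G(\theta)-\mathcal G(\theta_0)\|_{L^2_\lambda}^{\frac2{p+1}}\lesssim\varepsilon^{\frac2{p+1}}\Big(1+\frac{\Gamma}{N\varepsilon^2}\Big).$$

*If (A3) also holds, then*

$$\mathbb E\,F(\|f_\theta-f_{\theta_0}\|_{\mathcal F})^{\frac2{p+q+1}}\lesssim\varepsilon^{\frac2{p+q+1}}\Big(1+\frac{\Gamma}{N\varepsilon^2}\Big).$$

*The constants do not depend on $Q_D$.*

The variational posterior $\hat Q$ minimises $\mathrm{KL}(Q\|\Pi(\cdot\mid D))$ over a class $\mathcal Q$. For $Q_D=\hat Q$ we therefore have

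$$\Gamma\le N\gamma_N^2:=\inf_{Q\in\mathcal Q}\mathbb E\,\mathrm{KL}\big(Q\,\|\,\Pi(\cdot\mid D)\big).$$

The two bounds become

$$\varepsilon^{\frac2{p+1}}+\gamma_N^2\,\varepsilon^{-\frac{2p}{p+1}}\qquad\text{and}\qquad\varepsilon^{\frac2{p+q+1}}+\gamma_N^2\,\varepsilon^{-\frac{2p+2q}{p+q+1}}.$$

These are exactly the conclusions of the main theorem of [1] (Theorem 3.4 in the revised version) and of its counterpart for Prior 2 (§3.3 there).

### Previous proofs

The only earlier proof I know is that of Zu, Jia and Meng [1]. It verifies the "prior mass and testing" conditions of Zhang and Gao [2, Theorem 2.1], using the methods of Nickl [3]. The later extension to Besov priors [4] follows the same strategy. Besides the Zhang–Gao theorem and Fernique's theorem, the proof in [1] uses:

- Le Cam–Birgé tests, combined over Hellinger shells;
- the metric entropy of Sobolev balls in a dual norm;
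- the Li–Linde small-ball theorem;
- Borell's isoperimetric inequality;
- the Cameron–Martin shift inequality and the Gaussian correlation inequality.

Short proofs from prior mass alone are known for *tempered* posteriors, in which the likelihood is raised to a power less than one [5, 6]. They do not cover the ordinary posterior considered here. The test-free approaches of [7, 8] do cover it, but they use coverings of the model.

### What is new

The proof below uses neither the Zhang–Gao theorem nor any item in the list above. Proposition 2 replaces the testing theory, and the explicit formula (6) replaces the Gaussian inequalities. I have not found Proposition 2 in the literature.

There are also three improvements in the statements.

1. The condition $\alpha+\kappa\ge d(l+1)/2$ of [1] is weakened to $\alpha+\kappa\ge d\max(1,l)/2$.
2. For Prior 1, the condition $\mathcal H\subset H^\alpha_c(\mathcal Z)$, imposed in [1] when $\kappa\ge1/2$, is not needed.
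3. The factor $\log N$ in the mean-field rates of [1, §3.3] is removed (Corollary 5).

I do not revisit the PDE examples or the further variants in §§4–6 of [1].

Several ideas come from earlier work. The function $\rho$ below, and its use to bound the divergence of the Bayes mixture, are classical; see Haussler and Opper [9]. Perturbing an estimator so that it carries less information is a PAC-Bayesian device of Catoni [10]. Passing from the whole sample to one observation is used in [11]. Log-determinant bounds for Gaussian priors appear in [12], and Gaussian mass around random centres is studied in [13].

### Standard facts used

We use the chain rule and the data-processing inequality for $\mathrm{KL}$. We also use the Donsker–Varadhan formula

$$\mathrm{KL}(\mu\|\nu)=\sup_{f\text{ bounded}}\Big\{\int f\,d\mu-\log\int e^f\,d\nu\Big\}.\tag{DV}$$

By monotone convergence, $\int f\,d\mu\le\mathrm{KL}(\mu\|\nu)+\log\int e^fd\nu$ for every measurable $f\ge0$. The Hellinger metric, defined by $h^2(\mu,\nu)=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$, satisfies $h^2\le\mathrm{KL}$.

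From Gaussian measure theory [14] we use the diagonalisation of a Gaussian measure on a Hilbert space. We also use Fernique's theorem: a measurable seminorm that is finite almost surely under a centred Gaussian measure has $e^{c\|\cdot\|^2}$ integrable for some $c>0$.

From analysis we use the Sobolev extension theorem and, for Prior 2 only, the wavelet description of Sobolev norms.

## 2. A risk bound from prior mass alone

In this section $(P_\theta)$ is any dominated model with jointly measurable densities and finite divergences $\mathrm{KL}(P_\theta\|P_\eta)$, and $\Pi$ is any prior. Write $\mathcal L(\cdot)$ for the law of a random element. Define

$$\rho(\theta)=-\log\int e^{-N\,\mathrm{KL}(P_\theta\|P_\eta)}\,\Pi(d\eta)\ \ge0 .$$

Thus $\rho(\theta)$ is small when the prior has substantial mass near $\theta$.

**Proposition 2.** *For every kernel $Q_D$,*

$$\mathrm{KL}(\mathcal L(\theta)\,\|\,\Pi)\le\Gamma+\rho(\theta_0),\tag{1}$$

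$$N\,\mathbb E\,h^2(P_\theta,P_0)\le6\big(\Gamma+\rho(\theta_0)+\mathbb E\rho(\theta)\big).\tag{2}$$

We first recall the superadditivity of divergence from a product measure. Let $U$ be a random parameter, jointly distributed with $D$. Let $T_u$ be a Markov kernel into the sample space, and let $I$ be an independent uniform index in $\{1,\dots,N\}$. Then

$$N\,\mathrm{KL}\big(\mathcal L(U,D_I)\,\big\|\,\mathcal L(U)(du)\,T_u\big)\le\mathrm{KL}\big(\mathcal L(U,D)\,\big\|\,\Pi(du)\,T_u^N\big).\tag{3}$$

To see this, take a bounded $f$ and put $c(u)=\int e^{f(u,z)}T_u(dz)$. The exponential of $\sum_if(u,z_i)-N\log c(u)$ has integral $1$ under $\Pi(du)T_u^N$. By (DV) and Jensen's inequality, the right side of (3) is at least $N\big(\mathbb Ef(U,D_I)-\log\mathbb Ec(U)\big)$. Taking the supremum over $f$ gives (3).

**Proof of Proposition 2.** Define probability measures

$$\nu_\theta(d\eta)=e^{\rho(\theta)-N\,\mathrm{KL}(P_\theta\|P_\eta)}\,\Pi(d\eta).$$

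Integrating the logarithm of this density gives

$$\rho(\theta)=N\int\mathrm{KL}(P_\theta\|P_\eta)\,\nu_\theta(d\eta)+\mathrm{KL}(\nu_\theta\|\Pi).\tag{4}$$

Let $M=\Pi(d\theta)P_\theta^N$ be the Bayesian joint law of parameter and data, and let $P_\Pi$ be its data marginal. By data processing and (4),

$$\mathrm{KL}(P_0^N\|P_\Pi)\le\mathrm{KL}(\nu_{\theta_0}\otimes P_0^N\,\|\,M)=\rho(\theta_0).$$

The chain rule now gives

$$\Delta:=\mathrm{KL}\big(\mathcal L(\theta,D)\,\|\,M\big)=\Gamma+\mathrm{KL}(P_0^N\|P_\Pi)\le\Gamma+\rho(\theta_0).\tag{5}$$

Passing to the $\theta$-marginals proves (1).

For (2), draw a perturbed parameter $\eta\sim\nu_\theta$, conditionally on $(\theta,D)$. Put

$$a=N\,\mathbb E\,\mathrm{KL}(P_\theta\|P_\eta),\qquad b=\mathbb E\,\mathrm{KL}(\nu_\theta\|\Pi).$$

By (4), $a+b=\mathbb E\rho(\theta)$. Let $\mu_1,\mu_2,\mu_3,\mu_4$ be the laws of $(\eta,Z)$ when, given $(\eta,\theta,D)$, the point $Z$ is drawn respectively from

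$$P_\eta,\qquad P_\theta,\qquad\frac1N\sum_{i=1}^N\delta_{D_i},\qquad P_0 .$$

Consecutive laws are close.

- We have $N\,\mathrm{KL}(\mu_2\|\mu_1)\le a$, by data processing from the two laws of $(\eta,\theta,Z)$.
- We have $N\,\mathrm{KL}(\mu_3\|\mu_2)\le\Delta$. Apply (3) with $U=\theta$ and $T_u=P_u$, then pass from $(\theta,Z)$ to $(\eta,Z)$ through the kernel $\nu_\theta$.
- We have $N\,\mathrm{KL}(\mu_3\|\mu_4)\le b$. Indeed, (3) with $U=\eta$ and $T_u=P_0$ bounds the left side by
$$\mathrm{KL}\big(\mathcal L(\eta,D)\,\|\,\Pi\otimes P_0^N\big)\le\mathrm{KL}\big(\mathcal L(\eta,\theta,D)\,\|\,\Pi\otimes\mathcal L(\theta,D)\big)=b.$$

Finally, $h^2(\mu_1,\mu_4)=\mathbb Eh^2(P_\eta,P_0)$. The triangle inequality, $h^2\le\mathrm{KL}$ and Cauchy–Schwarz give

$$\begin{aligned}\sqrt{N\,\mathbb Eh^2(P_\theta,P_0)}&\le\sqrt{N\,\mathbb Eh^2(P_\theta,P_\eta)}+\sqrt N\,h(\mu_1,\mu_4)\\&\le2\sqrt a+\sqrt\Delta+\sqrt b\ \le\ \sqrt{6(a+b+\Delta)}.\end{aligned}$$

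Together with (5), this proves (2). ∎

## 3. Gaussian prior mass

It remains to bound $\rho$ at the truth and at typical draws from the prior. Inequality (1) will transfer the second bound to draws from $Q_D$.

View $\Pi'$ as a Gaussian measure on the Hilbert space $(H^\kappa(\mathcal Z))^*$. In a suitable orthonormal basis $(e_j)$, the coordinates $x_j$ of $x\sim\Pi'$ are independent $N(0,\sigma_j^2)$, with $\sum_j\sigma_j^2<\infty$. Moreover $\|v\|_{\mathcal H}^2=\sum_jv_j^2/\sigma_j^2$, with the convention $0/0=0$.

For real $k\ge m$ define

$$\Lambda_k=\sum_j\log(1+k^{2s}\sigma_j^2),\qquad\phi_k(x)=-\log\int e^{-\frac12k^{2s}\|x-y\|_*^2}\,\Pi'(dy).$$

For $y\sim N(0,\sigma^2)$, $t>0$ and $u\in\mathbb R$, the elementary Gaussian integrals are

$$E\,e^{-t(u-y)^2/2}=(1+t\sigma^2)^{-1/2}e^{-\frac{u^2}{2(\sigma^2+1/t)}},\qquad E\,e^{\frac{y^2}{2(\sigma^2+1/t)}}=(1+t\sigma^2)^{1/2}.$$

Multiplying over coordinates yields

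$$\phi_k(x)=\frac{\Lambda_k}2+\frac12\sum_j\frac{x_j^2}{\sigma_j^2+k^{-2s}},\qquad\int e^{\phi_k}\,d\Pi'=e^{\Lambda_k}.\tag{6}$$

**Lemma 3.** *There is a constant $A\ge1$ such that, for all $N$ and all $k\ge m$:*

*(a) $\Lambda_k\le Ak$;*

*(b) $\Pi'(\|x\|_{\mathcal R}^2>Ak)\le e^{-k}$;*

*(c) $\phi_m(\sqrt m\,\theta_0)\le Am$ and $\|\theta_0\|_{\mathcal R}^2\le A$.*

**Proof for Prior 1.** Prior 2 is treated in Section 5.

(a) Enclose $\overline{\mathcal Z}$ in an open cube. Let $\pi_j$ be the orthogonal projection in $L^2(\mathcal Z)$ onto the span of the restrictions of the $j-1$ lowest-frequency real Fourier modes of the cube. Extending $f$ to a periodic Sobolev function and truncating its Fourier series shows that

$$\|f-\pi_jf\|_{L^2}\lesssim j^{-\beta/d}\|f\|_{H^\beta},\qquad\beta\in\{\alpha,\kappa\}.$$

If $f\in\mathcal H$ and $\pi_jf=0$, then $\langle f,g\rangle_{L^2}=\langle f-\pi_jf,\,g-\pi_jg\rangle_{L^2}$ for all $g\in H^\kappa$. Hence

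$$\|f\|_*\lesssim j^{-s}\|f\|_{H^\alpha}\lesssim j^{-s}\|f\|_{\mathcal H}.$$

List the nonzero $\sigma_j$ in decreasing order. Since $\pi_j$ has rank less than $j$, it annihilates some nonzero $f\in\operatorname{span}(e_1,\dots,e_j)\subset\mathcal H$. This $f$ satisfies $\|f\|_*\ge\sigma_j\|f\|_{\mathcal H}$, so $\sigma_j\lesssim j^{-s}$. For $s>1/2$ it follows that

$$\Lambda_k\le\sum_j\log\big(1+C(k/j)^{2s}\big)\le k\int_0^\infty\log(1+Cu^{-2s})\,du\lesssim k.\tag{7}$$

For $s=1/2$, use instead $\Lambda_k\le k\sum_j\sigma_j^2$.

(b) By Fernique's theorem and dominated convergence, $\int e^{c\|x\|_{\mathcal R}^2}d\Pi'\le e$ for some $c>0$. Since $k\ge1$, Markov's inequality gives (b) whenever $A\ge2/c$.

(c) By (6), $2\phi_m(\sqrt m\,\theta_0)\le\Lambda_m+m\|\theta_0\|_{\mathcal H}^2$. Apply (a) and enlarge $A$. ∎

**Lemma 4.** *Let $W(\theta)=\rho(\theta)+m\|\theta\|_{\mathcal R}^2$. There is a constant $B$ such that*

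$$W(\theta_0)\le Bm,\qquad\Pi(W>Bk)\le2e^{-k}\quad\text{for all }k\ge m.$$

**Proof.** Call $x\in\mathcal R$ *$k$-good* if $\phi_k(x)\le2Ak$ and $\|x\|_{\mathcal R}^2\le Ak$. By Lemma 3(c), $\sqrt m\,\theta_0$ is $m$-good. By (6), Markov's inequality and Lemma 3(a,b),

$$\Pi'(x\text{ is not }k\text{-good})\le e^{\Lambda_k-2Ak}+e^{-k}\le2e^{-k}.$$

It therefore suffices to show that $\rho(x/\sqrt m)\lesssim k$ for every $k$-good $x$. Consider

$$\mathcal S=\big\{y\in\mathcal R:\ k^{2s}\|x-y\|_*^2\le8Ak,\ \ \|y\|_{\mathcal R}^2\le4A^2k\big\}.$$

Where the first constraint fails, the integrand defining $\phi_k(x)$ is at most $e^{-4Ak}$. The second constraint fails with probability at most $e^{-4Ak}$, by Lemma 3(b) applied at $4Ak$. Since $e^{2Ak}>3$,

$$\Pi'(\mathcal S)\ge e^{-\phi_k(x)}-2e^{-4Ak}\ge e^{-4Ak}.\tag{8}$$

In our model $\mathrm{KL}(P_\theta\|P_\eta)=\frac12\|\mathcal G(\theta)-\mathcal G(\eta)\|^2_{L^2_\lambda}$. For $y\in\mathcal S$, condition (A2) and $N=m^{2s+1}$ give

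$$N\,\mathrm{KL}\big(P_{x/\sqrt m}\,\|\,P_{y/\sqrt m}\big)\lesssim N\Big(\frac km\Big)^{l}\,\frac{k^{1-2s}}m=k\Big(\frac km\Big)^{l-2s}\le k,\tag{9}$$

because $l\le2s$. Restricting the integral that defines $\rho$ to $\mathcal S/\sqrt m$, and using (8) and (9), gives $\rho(x/\sqrt m)\lesssim k$. ∎

## 4. Proof of Theorem 1

We may assume $\Gamma<\infty$. Then $Q_D\ll\Pi$ almost surely, so $\theta\in\mathcal R$ almost surely. Lemma 4 gives $\rho(\theta_0)\le Bm$ and

$$\int e^{W/(2B)}\,d\Pi\le e^{m/2}+\int_m^\infty\tfrac12e^{k/2}\,\Pi(W>Bk)\,dk\le3e^{m/2}.$$

By (DV) and (1),

$$\mathbb EW(\theta)\le2B\big(\Gamma+\rho(\theta_0)+m/2+\log3\big)\lesssim m+\Gamma.$$

This bounds both $m\,\mathbb E\|\theta\|_{\mathcal R}^2$ and $\mathbb E\rho(\theta)$. By (2), also $N\,\mathbb Eh^2(P_\theta,P_0)\lesssim m+\Gamma$. Dividing by $m=N\varepsilon^2$, we obtain

$$\mathbb E\,t(\theta)^2\lesssim1+\frac\Gamma{N\varepsilon^2},\qquad\text{where }\ t(\theta)=1+\|\theta\|_{\mathcal R}+\frac{h(P_\theta,P_0)}\varepsilon.\tag{10}$$

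Put $g=\mathcal G(\theta)-\mathcal G(\theta_0)$. Since $1-e^{-u}\ge u/(1+u)$ for $u\ge0$,

$$h^2(P_\theta,P_0)=2\int\big(1-e^{-|g|_V^2/8}\big)\,d\lambda\ge\frac{2\|g\|_{L^2_\lambda}^2}{8+\|g\|_\infty^2}.$$

By (A1), therefore,

$$\|g\|_{L^2_\lambda}\lesssim(1+\|\theta\|_{\mathcal R})^p\,h(P_\theta,P_0)\le\varepsilon\,t(\theta)^{p+1}.$$

Under (A3) it follows that

$$F(\|f_\theta-f_{\theta_0}\|_{\mathcal F})\lesssim\varepsilon\,t(\theta)^{p+q+1}.$$

Raise these two inequalities to the powers $2/(p+1)$ and $2/(p+q+1)$ respectively, and apply (10). ∎

## 5. The wavelet prior

For Prior 2, only Lemma 3 remains to be checked. Write $\Psi c=\chi\sum_{n\ge-1}\sum_{r\in R_n}c_{nr}\psi_{nr}$.

For sufficiently regular wavelets and $\beta\in\{\alpha,\kappa\}$, one has $\|f\|^2_{H^\beta(\mathbb R^d)}\asymp\sum 2^{2n\beta}\langle f,\psi_{nr}\rangle^2$, the sum running over the full basis [15, §4.3]. Multiplication by $\chi$ is bounded between $H^\beta(\mathbb R^d)$ and $H^\beta(\mathcal Z)$ in both directions. Hence

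$$\|\Psi c\|_{H^\alpha}^2\lesssim\sum_{n,r}2^{2n\alpha}c_{nr}^2,\qquad\|\Psi c\|_*^2\lesssim\sum_{n,r}2^{-2n\kappa}c_{nr}^2.\tag{11}$$

The second bound follows from $\langle\Psi c,g\rangle=\sum c_{nr}\langle\psi_{nr},\chi g\rangle$ and Cauchy–Schwarz.

We also have $\theta_0=\Psi c^0$, where $c^0_{nr}=\langle\theta_0,\psi_{nr}\rangle$ and $\sum2^{2n\alpha}(c^0_{nr})^2<\infty$. The truncation $v$ of this series at level $J$ therefore satisfies

$$\|v\|_{H^\alpha}\lesssim\|v\|_{\mathcal H}\lesssim1,\qquad\|\theta_0-v\|_*\lesssim2^{-J(\alpha+\kappa)}\asymp\varepsilon.\tag{12}$$

Let $\Xi=\sum_{n\le J,\,r\in R_n}\xi_{nr}^2$. This is a chi-square variable with $d_J\lesssim m$ degrees of freedom.

**Proof of Lemma 3 for Prior 2.**

(a) By (11), $\mathcal H$ embeds in $H^\alpha$ with a constant independent of $J$. So $\sigma_j\lesssim j^{-s}$ as before. At most $d_J\le C'k$ of the $\sigma_j$ are nonzero. Thus (7) holds with the integral taken over $(0,C')$, which also covers $s=1/2$.

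(b) By (11), $\|x\|_{\mathcal R}^2\lesssim\Xi$. Apply Markov's inequality with $Ee^{\Xi/4}=2^{d_J/2}$ and $d_J\lesssim k$.

(c) By Cauchy–Schwarz,

$$\frac{\theta_{0,j}^2}{\sigma_j^2+\varepsilon^2}\le\frac{v_j^2}{\sigma_j^2}+\frac{(\theta_{0,j}-v_j)^2}{\varepsilon^2}.$$

Since $m^{-2s}=\varepsilon^2$, (6) and (12) give

$$2\phi_m(\sqrt m\,\theta_0)\le\Lambda_m+m\big(\|v\|_{\mathcal H}^2+\varepsilon^{-2}\|\theta_0-v\|_*^2\big)\lesssim m.\qquad∎$$

Theorem 1 is now proved for both priors.

## 6. The variational error

For completeness we recover the bounds on $\gamma_N$ from §3 of [1], without the logarithm.

**Corollary 5.** *Under the hypotheses of Theorem 1, $\gamma_N^2\lesssim\varepsilon^2$ in each of the following cases.*

*(i) The class $\mathcal Q$ contains the restricted Gaussian measure $\Pi(\,\cdot\mid\mathcal S/\sqrt m)$, where $\mathcal S$ is the set in the proof of Lemma 4 for $x=\sqrt m\,\theta_0$ and $k=m$.*

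*(ii) The prior is Prior 2, and $\mathcal Q$ contains the Gaussian mean-field family. This family consists of the laws of $\Psi c$ with independent Gaussian coefficients $c_{nr}$ for $n\le J$ and with $c_{nr}=0$ for $n>J$.*

*In both cases the two bounds of Theorem 1 for $\hat Q$ are of order $\varepsilon^{2/(p+1)}$ and $\varepsilon^{2/(p+q+1)}$.*

**Proof.** For a non-random $Q\in\mathcal Q$, the identity in (5) gives the standard bound (see [2, 7])

$$N\gamma_N^2\le\mathrm{KL}(Q\otimes P_0^N\,\|\,M)=\mathrm{KL}(Q\|\Pi)+N\int\mathrm{KL}(P_0\|P_\theta)\,Q(d\theta).$$

We show that both terms are $\lesssim m$ for a suitable $Q$. In case (i) this is exactly (8) and (9).

In case (ii), put $\tau_n=2^{-(J-n)(\alpha+\kappa)}\le1$. Let $Q$ be the law of $v+\zeta$, where

$$\zeta=m^{-1/2}\,\chi\sum_{n\le J}\sum_{r\in R_n}\tau_n2^{-n\alpha}\xi_{nr}\psi_{nr}.$$

Data processing from the coefficients gives

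$$\mathrm{KL}(Q\|\Pi)\le\frac12\sum_{n\le J}\sum_{r\in R_n}\Big(\tau_n^2-1-\log\tau_n^2+m\,2^{2n\alpha}(c^0_{nr})^2\Big)\lesssim\sum_{n\le J}2^{nd}(J-n)+m\lesssim m.$$

By (11), $\|\zeta\|_{H^\alpha}^2\lesssim\Xi/m$ and $\|\zeta\|_*^2\lesssim\varepsilon^2\,\Xi/m$. Every moment of $\Xi/m$ is bounded uniformly in $N$, because $d_J\lesssim m$. By (A2) and (12),

$$N\int\mathrm{KL}(P_0\|P_\theta)\,Q(d\theta)\lesssim N\varepsilon^2\,E(1+\Xi/m)^{l+1}\lesssim m.\qquad∎$$

## References

[1] S. Zu, J. Jia and D. Meng. Consistency of variational inference for nonlinear inverse problems of partial differential equations. arXiv:2409.18415.

[2] F. Zhang and C. Gao. Convergence rates of variational posterior distributions. *Ann. Statist.* 48 (2020). arXiv:1712.02519.

[3] R. Nickl. *Bayesian Non-linear Statistical Inverse Problems.* EMS Press, 2023.

[4] S. Zu, J. Jia and Z. Wang. Consistency of variational inference for Besov priors in non-linear inverse problems. arXiv:2508.06179.

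[5] P. Alquier and J. Ridgway. Concentration of tempered posteriors and of their variational approximations. *Ann. Statist.* 48 (2020). arXiv:1706.09293.

[6] E. M. Khribch and P. Alquier. Convergence of statistical estimators via mutual information bounds. arXiv:2412.18539.

[7] T. Zhang. From ε-entropy to KL-entropy: analysis of minimum information complexity density estimation. *Ann. Statist.* 34 (2006).

[8] S. G. Walker, A. Lijoi and I. Prünster. On rates of convergence for posterior distributions in infinite-dimensional models. *Ann. Statist.* 35 (2007).

[9] D. Haussler and M. Opper. Mutual information, metric entropy and cumulative relative entropy risk. *Ann. Statist.* 25 (1997), 2451–2492.

[10] O. Catoni. *Statistical Learning Theory and Stochastic Optimization.* Lecture Notes in Mathematics 1851, Springer, 2004.

[11] Y. Bu, S. Zou and V. V. Veeravalli. Tightening mutual information-based bounds on generalization error. *IEEE J. Sel. Areas Inf. Theory* 1 (2020).

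[12] M. W. Seeger, S. M. Kakade and D. P. Foster. Information consistency of nonparametric Gaussian process methods. *IEEE Trans. Inform. Theory* 54 (2008).

[13] S. Dereich and M. A. Lifshits. Probabilities of randomly centered small balls and quantization in Banach spaces. *Ann. Probab.* 33 (2005). arXiv:math/0402220.

[14] V. I. Bogachev. *Gaussian Measures.* American Mathematical Society, 1998.

[15] E. Giné and R. Nickl. *Mathematical Foundations of Infinite-Dimensional Statistical Models.* Cambridge University Press, 2016.
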